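\documentclass[11pt]{amsart}
\usepackage{amsfonts}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}

\newtheorem{defi}{Definition}[section]
\newtheorem{lem}[defi]{Lemma}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{pr}[defi]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[defi]{Example}
\newtheorem{re}[defi]{Remark}

\title[Rational arcs and generalized critical values]{A short proof that rational arcs reach all generalized critical values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f:\K^n\to\K$ be a polynomial of degree $d$, where $\K=\R$ or $\C$. Jelonek and Kurdyka showed that every generalized critical value of $f$ is a limit along a rational arc of explicitly bounded bidegree. We give a short proof. It yields their bound $d^{n-1}$ over $\C$, and it replaces their bound $(d+1)^n(d^n+2)^{n-1}$ over $\R$ by $(2d+1)^{n-1}$. We also correct their bound for complex mappings with components of unequal degrees.
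\end{abstract}

\maketitle

\section{Introduction.}

Let $\K$ be $\R$ or $\C$, and consider a polynomial $f:\K^n\to\K$ of degree $d\ge1$. The values over which $f$ fails to be a locally trivial smooth fibration form a finite set $B(f)$, by a theorem of Thom \cite{thom}. To locate them, one adds to the set $K_0(f)$ of critical values the set of {\it asymptotic critical values}
$$K_\infty(f)=\{y\in\K:\ \exists\, p_\nu\to\infty,\ f(p_\nu)\to y,\ \Vert p_\nu\Vert\,\Vert df(p_\nu)\Vert\to0\}.$$
The union $K(f)=K_0(f)\cup K_\infty(f)$, the set of {\it generalized critical values}, contains $B(f)$ (see \cite{par}, \cite{kos}).

Jelonek and Kurdyka \cite{jk} compute $K(f)$ by means of an effective curve selection lemma at infinity \cite[Theorems 4.2 and 6.7]{jk}. It says that if a polynomial mapping $F$ of degree at most $d$ is not proper at $b$, then $F(x(t))\to b$ along an unbounded arc
$$x(t)=\sum_{-(d-1)D-1\le i\le D}a_it^i,\qquad a_i\in\K^n,$$
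with an explicit $D$. Over $\C$ their proof treats three cases and uses Stein factorization, Zariski's Main Theorem and the structure of the non-properness set. Over $\R$ it uses Hardt's theorem, transversality and a family of Morse functions on the graph of $F$, and gives $D=(d+1)^n(d^n+2)^{n-1}$.

Dias and Tib\u ar \cite{dt} showed that real arcs with $D=d^{n-1}$ reach a subset of $K_\infty(f)$ defined by Milnor sets; they do not claim all of $K_\infty(f)$. The extension to mappings in \cite{dtt} reuses the Morse-theoretic argument. Basu and Roy \cite{br} proved a curve selection lemma for arbitrary semialgebraic sets in $\R^k$, with a curve of degree $O(d)^{4k+3}$, by infinitesimal deformations and parametrized sampling algorithms.

Here we prove both theorems from B\'ezout's inequality and basic facts on dimension and on curves. We arrange that $x_j/x_1\to0$ for $j\ge2$, treat these quotients on the same footing as the components of $F$, and count degrees in $x_2,\dots,x_n$ only. Over $\C$ the required curve is then cut out by $n-1$ linear combinations of these functions. Over $\R$ it is traced by the minima of one explicit function on the hyperplanes $x_1={\rm const}$. This gives $D=(2d+1)^{n-1}$, which is stronger than the real theorem of \cite{jk}.

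The complex statement needs one correction. For components of degrees $d_1\ge\dots\ge d_m$, it is given in \cite{jk} with $D=d_2\cdots d_n$, and this is false in general (Example \ref{false}). We prove it with $D=d_1\cdots d_{n-1}$, without assuming that $F$ is generically finite, and we show that this bound is attained. The two products agree when $d_1=d_n$, which is the case in the application to $K(f)$.

The plan of finding a curve, expanding a branch and truncating it is due to \cite{jk}, as are the varieties of arcs and the algorithm in Section \ref{alg}. Cutting down to a curve is the usual way to prove complex curve selection; see \cite{ll} for a version with degree bounds. The rotation that makes a branch real comes from \cite[\S3]{mil}. Adding high even powers to obtain finitely many critical points is a known device \cite{hj}, \cite{bpr}, and it is used to bound arcs in another setting in \cite[Lemma 2.9.8]{wang}. Our contribution is the choice of equations in Sections \ref{cx} and \ref{real}.

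\section{Preliminaries}\label{prel}

We use three textbook facts about complex affine algebraic sets (see \cite{sha} for the first two and \cite[Example 12.3.1]{ful} for the third).

\begin{itemize}
\item[(A)] If a polynomial $h$ does not vanish identically on an irreducible variety $X$, then every component of $X\cap\{h=0\}$ has dimension $\dim X-1$. An irreducible variety of positive dimension is connected and unbounded in the strong topology.
\item[(B)] A nonconstant regular function on an irreducible curve is a finite unramified covering over the complement of a finite subset of $\C$.
\item[(C)] Polynomials in $r$ variables of degrees at most $e_1,\dots,e_r$, where all $e_k\ge1$, have at most $e_1\cdots e_r$ isolated common zeros in $\C^r$.
\end{itemize}

A {\it rational arc of bidegree at most} $(D_1,D_2)$ is a Laurent polynomial $x(t)=\sum_{-D_2\le i\le D_1}a_it^i$ with $a_i\in\K^n$. It is {\it unbounded} if $a_i\ne0$ for some $i>0$. The degree of a Laurent polynomial is its largest exponent, and $\deg 0=-\infty$.

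Let $F:\K^n\to\K^m$ be a polynomial mapping. Its {\it non-properness set} $S_F$ consists of the limits $b=\lim F(p_\nu)$ along sequences $p_\nu\to\infty$. We assume $n\ge2$, since for $n=1$ a mapping with $S_F\neq\emptyset$ is constant. Write $x=(x_1,x')$ and $H_T=\{x\in\C^n:x_1=T\}$.

\begin{defi}
A sequence in $\K^n$ is {\rm adapted} to $F$ if, along it,
$$x_1\to\infty,\qquad x'/x_1\to0,\qquad F(x)\to0,$$
and in addition $x_1>0$ when $\K=\R$.
\end{defi}

Given $b\in S_F$, we may always assume that $b=0$ and that an adapted sequence exists. Indeed, replace $F$ by $F-b$, pass to a subsequence on which $p_\nu/\Vert p_\nu\Vert$ converges, and send the limit to $(1,0,\dots,0)$ by a $\K$-linear change of coordinates. This affects neither the degree bounds for the components of $F$ nor those for arcs.

\section{Branches at infinity}

One lemma serves for both fields.

\begin{lem}\label{branch}
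Let $F:\K^n\to\K^m$ be a polynomial mapping of degree at most $d$, where $d\ge1$. Let $V\subset\C^n$ be the zero set of $n-1$ polynomials whose degrees in $x'$ are at most $e_1,\dots,e_{n-1}$, with all $e_k\ge1$. Put $D=e_1\cdots e_{n-1}$. Suppose that a one-dimensional irreducible component $C$ of $V$ contains a sequence $q_\nu\in\K^n$ adapted to $F$. Then $F(x(t))\to0$ as $t\to\infty$ for some unbounded rational arc of bidegree at most $(D,(d-1)D)$ with coefficients in $\K^n$.
\end{lem}

\begin{proof}
The function $x_1$ is nonconstant on $C$, and $C$ meets the other components of $V$ in a finite set. So for all but finitely many $T$, the points of $C\cap H_T$ are isolated in $V\cap H_T$. By (C) there are at most $D$ of them. By (B), for large $R$ the function $x_1$ makes $C\cap\{|x_1|>R\}$ an unramified covering of $\{|T|>R\}$ with at most $D$ sheets.

After passing to a subsequence, all $q_\nu$ lie in one connected component of this covering, with $s\le D$ sheets. A connected $s$-sheeted covering of $\{|T|>R\}$ is isomorphic to $t\mapsto t^s$. Hence this component has a holomorphic parametrization $\gamma(t)$, $|t|>R^{1/s}$, with $\gamma_1(t)=t^s$. The coordinates of $\gamma$ are algebraic over $\C(t)$, so they grow at most polynomially and are meromorphic at $\infty$.

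Write $q_\nu=\gamma(t_\nu)$; then $t_\nu\to\infty$. A function meromorphic at $\infty$ has a finite or infinite limit there, which can be read off from the sequence $t_\nu$. Therefore $F(\gamma(t))\to0$ and $\gamma(t)/t^s\to(1,0,\dots,0)$. In particular
$$\gamma(t)=\sum_{i\le s}a_it^i,\qquad a_s\neq0.$$

If $\K=\R$, then $t_\nu^s>0$, so along a subsequence $t_\nu/|t_\nu|$ is a fixed $s$-th root of unity $\zeta$. Replacing $\gamma(t)$ by $\gamma(\zeta t)$, we may assume $t_\nu>0$. The series $\sum({\rm Im}\,a_i)t^i$ is meromorphic at $\infty$ and vanishes at every $t_\nu$. So it is zero, and all $a_i$ are real.

Finally, let $x(t)$ be the sum of the terms of $\gamma(t)$ with $i\ge-(d-1)s$. Then $\gamma(t)-x(t)=O(|t|^{-(d-1)s-1})$, while $dF=O(|t|^{(d-1)s})$ on the segment between these two points. Thus $F(x(t))-F(\gamma(t))\to0$.
\end{proof}

\section{The complex case}\label{cx}

\begin{theo}\label{thC}
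Let $F=(f_1,\dots,f_m):\C^n\to\C^m$ be a polynomial mapping with $\deg f_i\le d_i$, where $d=d_1\ge\dots\ge d_m\ge1$. Put $d_i=1$ for $i>m$ and $D=d_1\cdots d_{n-1}$. For every $b\in S_F$ there is an unbounded rational arc of bidegree at most $(D,(d-1)D)$ such that
$$\lim_{t\to\infty}F(x(t))=b.$$
\end{theo}

\begin{proof}
Assume that $b=0$ and that $p_\nu$ is an adapted sequence. Put $N=m+n-1$ and
$$\varphi=(\varphi_1,\dots,\varphi_N)=(f_1,\dots,f_m,\ x_2/x_1,\dots,x_n/x_1).$$
The degree of $\varphi_k$ in $x'$ is at most $d_k$. Let $(u,w)$ be coordinates on $\C\times\C^N$. The mapping $\iota=(1/x_1,\varphi)$ is an isomorphism of $\{x_1\ne0\}$ onto a closed subvariety of $\{u\ne0\}$, because $u,w_{m+1},\dots,w_N$ are coordinates on $\{x_1\neq0\}$ and the image is a graph over them. The Zariski closure $Z\subset\C\times\C^N$ of the image is irreducible of dimension $n$, and it contains $0=\lim\iota(p_\nu)$.

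By (A), $Z\cap\{u=0\}$ has dimension $n-1$. Choose linear forms $h_1,\dots,h_{n-1}$ in $w$, each not identically zero on any positive-dimensional component left by the preceding ones. Then
$$W=Z\cap\{h_1=\dots=h_{n-1}=0\}$$
meets $\{u=0\}$ in a finite set. Gaussian elimination does not change $W$, so we may assume that $h_k$ involves only $w_k,\dots,w_N$. The polynomial
$$g_k=x_1\,h_k(\varphi)$$
then has degree at most $d_k$ in $x'$. Let $V=\{g_1=\dots=g_{n-1}=0\}$. The mapping $\iota$ identifies $V\cap\{x_1\ne0\}$ with $W\cap\{u\ne0\}$.

Let $\Gamma$ be an irreducible component of $W$ through $0$. By (A), $\dim\Gamma\ge1$. As $\Gamma\cap\{u=0\}$ is finite and nonempty, (A) also shows that $\Gamma$ is a curve. So the closure of $\iota^{-1}(\Gamma)$ is a one-dimensional component of $V$. Moreover, $0$ is a limit of points of $\Gamma\cap\{u\ne0\}$, and their preimages under $\iota$ form an adapted sequence. Lemma \ref{branch} applies with $e_k=d_k$.
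\end{proof}

\begin{ex}\label{sharp}
The value of $D$ in Theorem \ref{thC} cannot be lowered. Over either field, take
$$F=(x_1-x_2^{d_1},\ x_2-x_3^{d_2},\ \dots,\ x_{n-1}-x_n^{d_{n-1}}).$$
Its zero set is unbounded, so $0\in S_F$. If $F\to0$ along an unbounded arc, then $\deg x_n\ge1$, since otherwise all coordinates would stay bounded. It follows that $\deg x_k=d_k\deg x_{k+1}$ for all $k<n$. Hence $\deg x_1\ge d_1\cdots d_{n-1}$.
\end{ex}

\begin{ex}\label{false}
The value $D=d_2\cdots d_n$ in \cite[Theorem 4.2]{jk} is too small. The mapping $F(x,y)=(xy^2,y)$ is generically finite, with $d_1=3$ and $d_2=1$. The arc $(t^2,1/t)$ shows that $(1,0)\in S_F$. Along any rational arc with $F\to(1,0)$ we have $\deg y\le-1$, and so $\deg x=-2\deg y\ge2>d_2$. The proof in \cite{jk} makes a generic change of coordinates in the target, and such a change does not preserve unequal degrees.
\end{ex}

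\section{The real case}\label{real}

A linear section may have no real points near infinity, so we obtain the curve by minimization instead.

\begin{theo}\label{thR}
Let $F=(f_1,\dots,f_m):\R^n\to\R^m$ be a polynomial mapping with $\deg f_i\le d$, where $d\ge1$. Put $D=(2d+1)^{n-1}$. For every $b\in S_F$ there is an unbounded real rational arc of bidegree at most $(D,(d-1)D)$ such that
$$\lim_{t\to\infty}F(x(t))=b.$$
\end{theo}

\begin{proof}
Assume that $b=0$ and that $p_\nu=(T_\nu,p_\nu')$ is an adapted sequence. Put
$$G(x)=\sum_{i=1}^mf_i(x)^2+\sum_{j=2}^n\Big(\frac{x_j}{x_1}\Big)^{2d+2}.$$
On the real hyperplane $x_1=T_\nu$ the function $G$ tends to $+\infty$ at infinity, so it attains its minimum at some point $q_\nu$. Since $0\le G(q_\nu)\le G(p_\nu)\to0$, the sequence $q_\nu$ is adapted too.

At $q_\nu$ we have $\partial G/\partial x_j=0$ for $j\ge2$, that is,
$$x_j^{2d+1}+\frac{x_1^{2d+2}}{d+1}\sum_{i=1}^mf_i\frac{\partial f_i}{\partial x_j}=0,\qquad j=2,\dots,n.$$
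Let $V\subset\C^n$ be defined by these equations. The second term of each has degree at most $2d-1$ in $x'$. So for every $T\in\C$ there is a constant $c_T$ such that $r=\max_{j\ge2}|x_j|$ satisfies $r^{2d+1}\le c_T(1+r)^{2d-1}$ on $V\cap H_T$. Thus $V\cap H_T$ is bounded, hence finite, and $\dim V\le1$ by (A). Some irreducible component of $V$ contains infinitely many $q_\nu$, and it must be a curve. Lemma \ref{branch} applies with all $e_k=2d+1$.
\end{proof}

\begin{re}
Since $2d+1\le(d+1)(d^n+2)$, this contains \cite[Theorem 6.7]{jk}. By Example \ref{sharp}, no bound below $d^{n-1}$ is possible.
\end{re}

\section{Algorithm}\label{alg}

We now deduce the description of $K(f)$ for both fields at once. Let $F$ have degree at most $d$. Put $D=d^{n-1}$ if $\K=\C$, and $D=(2d+1)^{n-1}$ if $\K=\R$. The arcs of bidegree at most $(D,(d-1)D)$ form a vector space of dimension $n(dD+1)$, with coordinates $a_{ij}$, where $a_i=(a_{i1},\dots,a_{in})$. Everything below also holds for any larger bidegree, in particular for the bidegrees in the algorithms of \cite{jk}.

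\begin{defi}
Let $GAV(F)$ be the algebraic set of those arcs for which $F(x(t))$ contains no positive power of $t$. Let $c_0$ denote the constant term of $F(x(t))$. The subset $AV(F)\subset GAV(F)$ is defined by the further equation
\begin{equation}\label{norm}
\prod_{j=1}^n\Big(\sum_{i>0}a_{ij}-1\Big)=0\quad(\K=\C),\qquad\quad
\sum_{i>0}\sum_{j=1}^na_{ij}^2=1\quad(\K=\R).
\end{equation}
\end{defi}

\begin{pr}\label{SF}
We have $c_0(AV(F))=S_F$.
\end{pr}

\begin{proof}
An arc satisfying \eqref{norm} is unbounded, so $c_0(AV(F))\subset S_F$. Conversely, by Theorems \ref{thC} and \ref{thR}, every $b\in S_F$ is the value of $c_0$ at an unbounded arc in $GAV(F)$. A substitution $t\mapsto\lambda t$ with $\lambda\in\K^*$ preserves $c_0$, and it achieves \eqref{norm} for a suitable $\lambda$. Indeed, over $\C$ one of the polynomials $\sum_{i>0}a_{ij}\lambda^i$ is nonconstant, so it takes the value $1$, necessarily at some $\lambda\neq0$. Over $\R$ the sum $\sum_{i>0}\Vert a_i\Vert^2\lambda^{2i}$ increases from $0$ to $\infty$ for $\lambda\ge0$.
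\end{proof}

For a polynomial $f$ of degree $d\ge1$, consider the mapping of degree $d$
$$\Phi=\Big(f,\ \Big(\frac{\partial f}{\partial x_j}\Big)_j,\ \Big(x_i\frac{\partial f}{\partial x_j}\Big)_{i,j}\Big).$$
Let $BV(f)\subset AV(\Phi)$ and $GBV(f)\subset GAV(\Phi)$ consist of the arcs for which $c_0$ has the form $(y,0,\dots,0)$. On these sets we identify $c_0$ with $y$.

\begin{pr}\label{K}
We have $c_0(BV(f))=K_\infty(f)$ and $c_0(GBV(f))=K(f)$.
\end{pr}

\begin{proof}
The quantities $\Vert x\Vert\,\Vert df\Vert$ and $\max_{i,j}|x_i\,\partial f/\partial x_j|$ are comparable. So $y\in K_\infty(f)$ if and only if $(y,0,\dots,0)\in S_\Phi$, and the first equality follows from Proposition \ref{SF}. Every unbounded arc in $GBV(f)$ gives a value in $K_\infty(f)$. Every other arc in $GBV(f)$ converges to a critical point and gives a value in $K_0(f)$. Conversely, each critical point is a constant arc in $GBV(f)$.
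\end{proof}

\begin{re}
Over $\C$, the normalization in \cite{jk} is $\sum_{i>0}\sum_ja_{ij}=1$. We changed it because it can lose values in special coordinates. Let $f=v+v^2x_1$ with $v=x_1+x_2$. The arc $x_1=-t/2$, $v=1/t$ shows that $0\in K_\infty(f)$. But $\partial f/\partial x_1-\partial f/\partial x_2=v^2$, so every arc in $GBV(f)$ has $a_{i1}+a_{i2}=0$ for all $i>0$.
\end{re}

The algorithm also needs the finiteness of $K(f)$. This is known (see \cite{kos}), and the arcs give a quick proof.

\begin{pr}\label{finite}
The function $c_0$ takes finitely many values on $GBV(f)$. Hence it is constant on each connected subset of $GBV(f)$.
\end{pr}

\begin{proof}
Partition $GBV(f)$ according to the value of $k=\max(0,\deg x(t))$. Each part is a semialgebraic set (identify $\C$ with $\R^2$), so it is a finite union of connected smooth manifolds \cite[Proposition 2.9.10]{bcr}. Let $x_\tau(t)$ be a smooth path of arcs in one of them. Then $\partial_\tau x_\tau(t)$ has degree at most $k$ in $t$, while the equations of $GBV(f)$ force $df(x_\tau(t))$ to have degree less than $-k$. By the chain rule, $\partial_\tau f(x_\tau(t))$ has negative degree, so $\partial_\tau c_0=0$. Thus $c_0$ is constant on each of the manifolds. The second assertion follows by continuity.
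\end{proof}

Propositions \ref{K} and \ref{finite} justify the procedure of \cite{jk}, now with the smaller real arc space.

\medskip
\noindent{\bf Algorithm for $K_\infty(f)$.}

1) Expand $\Phi(x(t))$ for an arc with indeterminate coefficients and write down the equations of $BV(f)$.

2) Find a finite subset $A\subset BV(f)$ that meets every irreducible component if $\K=\C$, or every connected component if $\K=\R$ (for the latter, see \cite{bpr}).

3) Return $c_0(A)$.

\medskip
\noindent Without equation \eqref{norm}, the same steps return $K(f)$.

\medskip
\noindent{\bf Conclusion.} The least admissible $D$ for polynomial mappings of degree at most $d$ is $d^{n-1}$ over $\C$. Over $\R$ it lies between $d^{n-1}$ and $(2d+1)^{n-1}$, and we have not determined its exact value.

\end{document}
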